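\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{{\rm SL}_2({\bf Z})}

\begin{document}

\title{\bf On Gorenstein log del Pezzo surfaces\\ of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ye's theorem, which lists the $27$ singularity types of singular Gorenstein log del Pezzo surfaces of Picard number one and counts the surfaces of each type. We first recover the surface from a smooth anticanonical curve and some torsion points of its Jacobian. We then move the curve. If its $j$-invariant varies, the surface depends only on the torsion data; if not, the surface has one of four explicit equations. Finally we read off the torsion data from the extended Dynkin diagrams.
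\end{abstract}

\section{Introduction}

We work over $\C$. A {\it Gorenstein log del Pezzo surface} is a normal projective surface $V$ whose singular points are rational double points and whose anticanonical divisor is ample. We write $U\to V$ for the minimal resolution and $\rho(V)$ for the Picard number. The {\it type} of $V$ is the Dynkin type of the configuration of $(-2)$-curves on $U$. The types with $\rho(V)=1$ are listed in [Fu] and [MZ].

\begin{question}
How many surfaces of Picard number one have a given type, and what causes the failures of uniqueness?
\end{question}

The count is the following theorem of Ye [Ye, Theorem 1.2], which we prove anew.

\begin{theorem}
The types of the Gorenstein log del Pezzo surfaces $V\ne\PP^2$ with $\rho(V)=1$ are exactly the $27$ types of Table $1.1$. The last column gives the number $m$ of isomorphism classes of each type.
\end{theorem}

\begin{center}
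Table 1.1\\[2mm]
\begin{tabular}{|c|l|c|}\hline
$K_V^2$ & Type of $V$ & $m$\\ \hline
$1$ & $2D_4$ & $\infty$\\ \hline
$1$ & $E_8,\ A_1+E_7,\ A_2+E_6$ & $2$\\ \hline
$1$ & $D_8,\ A_8,\ A_1+A_7,\ A_3+D_5,\ 2A_4,$ & $1$\\
 & $A_1+A_2+A_5,\ 2A_1+D_6,\ 2A_1+2A_3,\ 4A_2$ & \\ \hline
$2$ & $E_7,\ A_1+D_6,\ A_7,\ A_2+A_5,\ A_1+2A_3,\ 3A_1+D_4$ & $1$\\ \hline
$3$ & $E_6,\ A_1+A_5,\ 3A_2$ & $1$\\ \hline
$4$ & $D_5,\ 2A_1+A_3$ & $1$\\ \hline
$5,\ 6,\ 8$ & $A_4,\ A_1+A_2,\ A_1$ respectively & $1$\\ \hline
\end{tabular}
\end{center}

Call $V$ {\it isotrivial} if all smooth members of $|-K_U|$ are isomorphic. The proof shows that each type other than $2D_4$ belongs to exactly one non-isotrivial surface. The remaining surfaces are the isotrivial ones.

\begin{remark}\rm
The relation to earlier work is as follows.

(1) Ye starts from the classification of extremal rational elliptic surfaces in [MP], contracts $(-1)$-curves, and compares the resulting surfaces case by case. Alexeev and Nikulin [AN, Theorem 8.3] obtain the theorem within a classification based on K3 surfaces, and also descend from $K_V^2=1$. Palka and Pe{\l}ka ([PP1], [PP2]) give a proof in all characteristics by a case analysis of $\PP^1$-fibrations. The proof below uses none of these classifications, no earlier list of types and no configurations of $(-1)$-curves. One argument gives uniqueness in all degrees $K_V^2\le6$.

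(2) Several ingredients are known, and we include their proofs. Lemma 2.1 is the method of Borel and de Siebenthal [BS]. Lemma 3.1 is the Torelli theorem for anticanonical curves, which goes back to Looijenga [L] and M\'erindol [Me]. Finding the types by two operations on extended Dynkin diagrams is an idea of Urabe [U]. Laface and Testa [LaT] realize the types of rank eight by torsion points on a cubic. The surfaces of Lemma 3.2 are those singled out in [AN, Theorem 8.3], and isotrivial surfaces of any Picard number are studied in [LoT].

(3) The simplification comes from Lemma 3.3, which removes the anticanonical curve from the Torelli theorem. It is akin to the link between extremal elliptic surfaces and modular curves ([S], [B]). We have not found it used to prove Theorem 1.2.
\end{remark}

Section 2 recalls standard facts on surfaces and root systems. Section 3 reduces the theorem to a question about homomorphisms from a root lattice to $(\R/\Z)^2$. Section 4 answers that question and finishes the proof.

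\section{Preliminaries}

{\bf A. Gorenstein log del Pezzo surfaces}
\medskip

We use three general facts (see [D], [HW] or [Do, Chapter 8]).

\begin{itemize}
\item[(F1)] The minimal resolutions $U$ are the smooth rational surfaces with $-K_U$ nef and big. The irreducible curves orthogonal to $K_U$ are the $(-2)$-curves. Their classes are linearly independent, their number is $\rho(U)-\rho(V)$, and contracting them gives $V$. Unless $U$ is $\PP^1\times\PP^1$ or the Hirzebruch surface $\Sigma_2$, it is obtained from $\PP^2$ by $n=9-K_V^2\le8$ blow-ups.
\item[(F2)] A general member of $|-K_U|$ is a smooth elliptic curve.
\item[(F3)] If $K_V^2=1$, then $V$ is a surface $y^2=x^3+g_4(s,t)x+g_6(s,t)$ in $\PP(1,1,2,3)$, where $g_i$ is a form of degree $i$. The pencil $|-K_V|$ is spanned by $s$ and $t$, and its base point is a smooth point of $V$.
\end{itemize}

\noindent{\bf B. Characters of root lattices}
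\medskip

Let $\Phi$ be a simply laced root system, with root lattice $Q(\Phi)$ and Weyl group $W(\Phi)$. We normalize the inner product by $(\alpha,\alpha)=2$ for $\alpha\in\Phi$, and refer to [Bou, Chapter VI] for the basic theory. For a homomorphism $\chi$ from $Q(\Phi)$ to an abelian group, put
$$\Phi_\chi=\Phi\cap\ker\chi.$$
The {\it type} of $\chi$ is the Dynkin type of $\Phi_\chi$. We call $\chi$ {\it extremal} if $\Phi_\chi$ and $\Phi$ have the same rank; the image of $\chi$ is then finite. A {\it character} is a homomorphism to $\R/\Z$.

\begin{lemma}
$(1)$ If $\psi$ is an extremal character, then $\ker\psi=Q(\Phi_\psi)$.

$(2)$ For irreducible $\Phi$, the $W(\Phi)$-orbits of nonzero extremal characters correspond bijectively to the entries of Table $2.1$, where $D_2=2A_1$ and $D_3=A_3$.
\end{lemma}

\begin{center}
Table 2.1\\[2mm]
\begin{tabular}{|c|l|}\hline
$\Phi$ & Type of $\psi$, with the order of $\psi$ in brackets\\ \hline
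$A_r$ & none\\ \hline
$D_r$ & $D_k+D_{r-k}\ [2]$ \ for $2\le k\le r/2$\\ \hline
$E_6$ & $A_1+A_5\ [2],\ \ 3A_2\ [3]$\\ \hline
$E_7$ & $A_1+D_6\ [2],\ \ A_7\ [2],\ \ A_2+A_5\ [3],\ \ A_1+2A_3\ [4]$\\ \hline
$E_8$ & $A_1+E_7\ [2],\ \ D_8\ [2],\ \ A_2+E_6\ [3],\ \ A_8\ [3],$\\
 & $A_3+D_5\ [4],\ \ A_1+A_7\ [4],\ \ 2A_4\ [5],\ \ A_1+A_2+A_5\ [6]$\\ \hline
\end{tabular}
\end{center}

{\em Proof.} We may assume that $\Phi$ is irreducible. Let $\beta_1,\dots,\beta_r$ be a base and $\beta_0=-\sum m_i\beta_i$ the lowest root. These are the nodes of the extended Dynkin diagram, with marks $m_i$ and $m_0=1$.

Write $\psi=(\,\cdot\,,x)\bmod\Z$ with $x\in Q(\Phi)\otimes\R$. Translating $x$ by $Q(\Phi)$ does not change $\psi$. So, up to $W(\Phi)$, we may take $x$ in the fundamental alcove
$$(\beta_i,x)\ge0\quad(1\le i\le r),\qquad(\beta_0,x)\ge-1.$$
The hyperplanes $(\alpha,\cdot\,)=k$, with $\alpha\in\Phi$ and $k\in\Z$, miss the interior of this simplex. Those which contain $x$ therefore contain the smallest face through $x$. Since $\psi$ is extremal, their intersection is a point. Hence $x$ is a vertex.

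If $\psi\ne0$, it follows that for some $i$ with $m_i>1$ we have $\psi=\psi_i$, the character with value $1/m_i$ at $\beta_i$ and $0$ at every other node. It has order $m_i$, and the other nodes form a basis of its kernel. So $\psi_i$ is extremal, (1) holds, and the type of $\psi_i$ is found by deleting $\beta_i$ from the extended diagram. This gives Table 2.1.

The only repeated types come from reversing the chain for $D_r$ and $E_7$, or permuting the arms for $E_6$. Deleting a node of mark $1$ leaves a base whose lowest root is the deleted node. So $W(\Phi)$ contains a symmetry of the extended diagram taking $\beta_0$ to any given node of mark $1$. These symmetries reverse the chains and permute the arms transitively. Hence the $\psi_i$ of the same type are conjugate. \hfill$\Box$

\section{Reduction to Extremal Homomorphisms}

Let $3\le n\le8$. The Picard group of an $n$-fold blow-up of $\PP^2$ has the basis $e_0,\dots,e_n$ given by the total transforms of a line and of the exceptional curves. The lattice $Q_n=K^\perp$ has the basis
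$$\alpha_1=e_0-e_1-e_2-e_3,\qquad\alpha_i=e_{i-1}-e_i\quad(2\le i\le n).$$
With the sign of the intersection form reversed, this is a base of a root system $\Phi_n$, of type $A_1+A_2$, $A_4$, $D_5$, $E_6$, $E_7$, $E_8$ for $n=3,\dots,8$.

Let $C$ be an elliptic curve and $\chi:Q_n\to\Pic^0C$ a homomorphism. Choose $p_1\in C$, and define points $p_2,\dots,p_n$ and a class $L$ of degree $3$ by
$$\chi(\alpha_i)=[p_{i-1}-p_i]\quad(i\ge2),\qquad\chi(\alpha_1)=L-[p_1+p_2+p_3].$$
Embed $C$ in $\PP^2$ by $|L|$ and blow up $p_1,\dots,p_n$ in turn, each on the proper transform of $C$. Call the result $U(C,\chi)$. Another choice of $p_1$ changes these data by a translation of $C$, so it gives an isomorphic surface.

The proper transform of $C$ is anticanonical with self-intersection $9-n>0$, and the restriction map $Q_n\to\Pic^0C$ is $\chi$. By (F1), $U(C,\chi)$ is the minimal resolution of a Gorenstein log del Pezzo surface $V(C,\chi)$.

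\begin{lemma}
$(1)$ If $K_V^2=9-n\le6$ and $C\in|-K_U|$ is smooth, then $V\cong V(C,\chi)$, where $\chi$ is the restriction map for any presentation of $U$ as a blow-up of $\PP^2$.

$(2)$ The type of $V(C,\chi)$ is the type of $\chi$. In particular, $V(C,\chi)$ has Picard number one if and only if $\chi$ is extremal.

$(3)$ $V(C,\chi\circ w)\cong V(C,\chi)$ for all $w\in W(\Phi_n)$.
\end{lemma}

{\em Proof.} (1) Every $(-1)$-curve meets $C$ once. So at each blow-down, $C$ maps isomorphically onto an anticanonical curve through the centre. This is the construction above.

(2) A $(-2)$-curve is disjoint from $C$, so its class lies in $\Phi_\chi$. Conversely, let $\alpha\in\Phi_\chi$. On $U=U(C,\chi)$ there is an exact sequence
$$0\longrightarrow{\cal O}_U(\alpha+K_U)\longrightarrow{\cal O}_U(\alpha)\longrightarrow{\cal O}_C\longrightarrow0.$$
Suppose that neither $\alpha$ nor $-\alpha$ is effective. Then the first sheaf has $h^0=h^2=0$, and so $h^1=0$ by Riemann--Roch. The section $1$ of ${\cal O}_C$ now lifts to ${\cal O}_U(\alpha)$, a contradiction. Thus $\alpha$ or $-\alpha$ is effective, and it is a sum of $(-2)$-curves because it is orthogonal to the nef class $-K_U$. Hence the $(-2)$-curves form a base of $\Phi_\chi$.

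(3) It suffices to treat the reflection $w$ in a simple root $\alpha_i$. If $\chi(\alpha_i)=0$, then $\chi\circ w=\chi$, so assume $\chi(\alpha_i)\ne0$. For $i\ge2$ this means $p_{i-1}\ne p_i$, and $w$ only exchanges the order of two blow-ups at distinct points.

For $i=1$ it means that the subscheme $p_1+p_2+p_3$ of $C$ lies on no line, and hence lies on a smooth conic. On the blow-up of $p_1,p_2,p_3$, this conic has class $w(e_0)$ and self-intersection $1$. It defines a second birational morphism to $\PP^2$, the quadratic transformation. The exceptional classes of this morphism are orthogonal to $w(e_0)$, so they are $w(e_1),w(e_2),w(e_3)$ in some order. By (1), $V(C,\chi)\cong V(C,\chi\circ w\circ\pi)$ for a permutation $\pi$ of $e_1,e_2,e_3$. We remove $\pi$ by the case $i\ge2$. \hfill$\Box$

\begin{lemma}
The isotrivial surfaces with $\rho(V)=1$ and $K_V^2\le6$ are the following surfaces in $\PP(1,1,2,3)$:
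$$
\begin{array}{lll}
y^2=x^3+st^5, & \mbox{type }E_8, & j=0;\\
y^2=x^3+s^2t^4, & \mbox{type }A_2+E_6, & j=0;\\
y^2=x^3+st^3x, & \mbox{type }A_1+E_7, & j=1728;\\
y^2=x^3+\lambda s^2t^2x+\mu s^3t^3, & \mbox{type }2D_4, & 4\lambda^3+27\mu^2\ne0.
\end{array}
$$
Here $j$ is the $j$-invariant of the smooth anticanonical curves. The last line gives exactly one surface for each $j\in\C$.
\end{lemma}

{\em Proof.} First let $V$ be isotrivial with $K_V^2=1$ and any Picard number. In (F3), the function $j=1728\cdot4g_4^3/(4g_4^3+27g_6^2)$ is constant. Hence $(g_4,g_6)$ is $(0,f)$, $(f,0)$ or $(\lambda f^2,\mu f^3)$, for a form $f$ of degree $d=6$, $4$ or $2$ respectively.

The surface can be singular only where $f=x=y=0$. At a zero of $f$ of multiplicity $l$, take a local coordinate $u$ on $\PP^1$ with $f=u^l$. For $l=d$ the singularity is not a rational double point. For $l<d$ we get:
\begin{center}
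\begin{tabular}{|c|l|l|}\hline
$d$ & Local equation & Type for $l=1,\dots,d-1$\\ \hline
$6$ & $y^2=x^3+u^l$ & smooth, $A_2$, $D_4$, $E_6$, $E_8$\\ \hline
$4$ & $y^2=x^3+u^lx$ & $A_1$, $D_4$, $E_7$\\ \hline
$2$ & $y^2=x^3+\lambda u^{2l}x+\mu u^{3l}$ & $D_4$\\ \hline
\end{tabular}
\end{center}
In every case the point contributes $12l/d-2$ exceptional curves. So if $f$ has $k$ distinct zeros,
\begin{equation}
\mbox{the number of $(-2)$-curves on $U$ is }12-2k.\tag{$*$}
\end{equation}
Thus $\rho(V)=1$ if and only if $k=2$, that is, $f=s^lt^{d-l}$ with $0<l<d$ in suitable coordinates. This gives the four equations. Conversely, they define surfaces of the stated kind, by the same table and adjunction. In the last line, $j$ takes every value and determines $(\lambda,\mu)$ up to $(c^2\lambda,c^3\mu)$ with $c\in\C^*$. The substitution $s\mapsto cs$ absorbs this ambiguity.

It remains to exclude an isotrivial $V=V(C,\chi)$ with $\chi$ extremal and $n\le7$. Extend $\chi$ to $\tilde\chi:Q_8\to\Pic^0C$ by sending $\alpha_i$ to $0$ for $n<i\le7$, and $\alpha_8$ to a point of infinite order. Then $\Phi_{\tilde\chi}$ has rank at least $7$, and exactly $7$ because the image of $\tilde\chi$ is infinite. The surface $U(C,\tilde\chi)$ is a blow-up of $U$, and its smooth anticanonical curves map isomorphically onto anticanonical curves of $U$. So $V(C,\tilde\chi)$ is isotrivial with $K^2=1$, and its resolution has seven $(-2)$-curves. This contradicts $(*)$. \hfill$\Box$

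\medskip
Put $T=(\R/\Z)^2$. A positively oriented basis of $H_1(C,\Z)$ identifies
$$\Pic^0C=H_1(C,\R)/H_1(C,\Z)$$
with $T$. A curve with such a basis is determined by its period ratio $\tau$ in the upper half plane ${\bf H}$. We may therefore write $V(\tau,\chi)$ for $\tau\in{\bf H}$ and $\chi:Q_n\to T$.

\begin{lemma}
Let $V$ be non-isotrivial with $\rho(V)=1$ and $K_V^2\le6$. Then there are an extremal $\chi:Q_n\to T$ and a finite set $S$ such that $V\cong V(\tau,\chi)$ for every $\tau\in{\bf H}$ with $j(\tau)\notin S$.
\end{lemma}

{\em Proof.} Fix a presentation of $U$ as a blow-up of $\PP^2$. Two non-isomorphic smooth members of $|-K_U|$ span a pencil, on which the $j$-invariant is a nonconstant map $J:\PP^1\to\PP^1$. Let $S$ consist of $0$, $1728$, $\infty$, the critical values of $J$, and the values of $J$ at the singular members. Over $\PP^1\setminus S$, both $J$ and the modular function $j$ are unramified coverings. The set ${\bf H}^0={\bf H}\setminus j^{-1}(S)$ is connected, since $j^{-1}(S)$ is closed and discrete.

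Choose a member $C_0$ of the pencil with $j(C_0)\notin S$ and a positively oriented basis of $H_1(C_0,\Z)$. Let $\tau_0$ be the period ratio and $\chi:Q_n\to T$ the restriction map, which is extremal by Lemma 3.1. Given $\tau_1\in{\bf H}^0$, join $\tau_0$ to it by a path $\tau_t$ in ${\bf H}^0$. Lift the path $j(\tau_t)$ through $J$ to a path of smooth members $C_t$, and carry the homology basis along. The period ratio of $C_t$ is a lift of $j(\tau_t)$ starting at $\tau_0$, so it equals $\tau_t$.

The restriction maps $\chi_t:Q_n\to\Pic^0C_t=T$ depend continuously on $t$. All of them vanish on the $(-2)$-curves of $U$, which span a subgroup of some finite index $N$ in $Q_n$. So they take values in the finite set of $N$-torsion points of $T$, and $\chi_t=\chi$ for all $t$. Lemma 3.1(1), applied to $C_1$, gives $V\cong V(\tau_1,\chi)$. \hfill$\Box$

\section{Classification of the Surfaces of Picard Number One}

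Call two homomorphisms $Q_n\to T$ {\it equivalent} if they lie in the same orbit of $W(\Phi_n)\times\SL$, where $\SL$ acts on $T$. Equivalent homomorphisms have the same type.

\begin{lemma}
The types of the extremal homomorphisms $Q_n\to T$, for $3\le n\le8$, are the $26$ types of Table $1.1$ other than $A_1$. Extremal homomorphisms of the same type are equivalent.
\end{lemma}

{\em Proof.} Let $\chi=(\chi_1,\chi_2)$ be extremal. Then $\chi_1$ is an extremal character. Put $\Phi'=\Phi_{\chi_1}$, and let $\psi$ be the restriction of $\chi_2$ to $\ker\chi_1=Q(\Phi')$. It is an extremal character with $\Phi'_\psi=\Phi_\chi$. Let $a$ and $b$ be the orders of $\chi_1$ and $\psi$. We call the sequence of types $\Phi_n\supset\Phi'\supset\Phi_\chi$ the {\it chain} of $\chi$.

\begin{claim}
The chain determines $\chi$ up to equivalence. Every pair of extremal characters $\chi_1$ of $Q_n$ and $\psi$ of $\ker\chi_1$ comes from some $\chi$.
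\end{claim}

{\em Proof of the claim.} By Lemma 2.1, the type of $\Phi'$ determines $\chi_1$ up to $W(\Phi_n)$. By Table 2.1, $\Phi'$ has at most one component not of type $A$. So the type of $\Phi_\chi$ determines $\psi$ up to $W(\Phi')$, and this group fixes $\chi_1$. Finally, $\psi$ extends to $Q_n$ because $\R/\Z$ is divisible. Two extensions differ by a multiple of $\chi_1$, so the resulting pairs differ by a unipotent element of $\SL$. This proves the claim.

\medskip
By the theorem on elementary divisors, we may apply an element of $\SL$ so that the finite image of $\chi$ becomes
$$\textstyle(\frac1a\Z/\Z)\times(\frac1b\Z/\Z),\qquad b\mid a.$$
These $a$ and $b$ are the orders of $\chi_1$ and $\psi$. So we need only list the chains with $b\mid a$.

If $b=1$, then $\Phi_\chi=\Phi'$. We get the six types $\Phi_n$ and the $15$ entries of Table 2.1 for $D_5,E_6,E_7,E_8$. These $21$ types are distinct.

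If $b>1$, then $\Phi'$ has a component of type $D$ or $E$, and Table 2.1 gives the nine chains of Table 4.1.

\begin{center}
Table 4.1\\[2mm]
\begin{tabular}{|c|c|c|l|}\hline
$\Phi_n$ & $\Phi'$ & $(a,b)$ & $\Phi_\chi$\\ \hline
$E_7$ & $A_1+D_6$ & $(2,2)$ & $3A_1+D_4$ \ or \ $A_1+2A_3$\\ \hline
$E_8$ & $A_1+E_7$ & $(2,2)$ & $2A_1+D_6$ \ or \ $A_1+A_7$\\ \hline
$E_8$ & $D_8$ & $(2,2)$ & $2D_4$, \ $2A_1+D_6$ \ or \ $A_3+D_5$\\ \hline
$E_8$ & $A_2+E_6$ & $(3,3)$ & $4A_2$\\ \hline
$E_8$ & $A_3+D_5$ & $(4,2)$ & $2A_1+2A_3$\\ \hline
\end{tabular}
\end{center}

The first type in each row is new, which brings the total to the required $26$. Four types have appeared twice, and we check that each gives only one equivalence class.

(i) Each of $A_1+2A_3$, $A_1+A_7$ and $A_3+D_5$ is the type of a character $\varphi$ of order $4$. The homomorphism $(\varphi,0)$ has $b=1$. It is equivalent to $(2\varphi,\varphi)$, which has $a=b=2$. The chain of the latter must be the only chain of this type in Table 4.1.

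(ii) Let $\chi$ have type $2A_1+D_6$ and image $(\frac12\Z/\Z)^2$. Take a root $\alpha$ in an $A_1$ component of $\Phi_\chi$. The character $\varphi=\frac12(\alpha,\cdot\,)\bmod\Z$ of $Q_8$ is nonzero and vanishes on $Q(\Phi_\chi)=\ker\psi=\ker\chi$. So it is $\chi_1$, $\chi_2$ or $\chi_1+\chi_2$, and after applying $\SL$ we may assume $\varphi=\chi_1$. Then $\Phi'$ consists of $\pm\alpha$ and the roots orthogonal to $\alpha$. It is reducible, so the chain is the one through $A_1+E_7$. \hfill$\Box$

\medskip
{\em Proof of Theorem $1.2$.} Let $\rho(V)=1$ and $V\ne\PP^2$. The $(-2)$-curves span $K_U^\perp\otimes{\bf Q}$, so $U\ne\PP^1\times\PP^1$. For $\PP^2$ blown up once, $K^\perp$ has no class of square $-2$. For $\PP^2$ blown up twice, $K^\perp$ has rank two and its only such classes are $\pm(e_1-e_2)$. So the only case with $K_V^2\ge7$ is $U=\Sigma_2$, which gives the quadric cone, of type $A_1$.

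Now let $K_V^2\le6$. By (F2) and Lemmas 3.1 and 4.1, the type of $V$ is one of the other $26$ types of Table 1.1. Lemma 3.2 gives the isotrivial surfaces: one of each of the types $E_8$, $A_1+E_7$, $A_2+E_6$, and one of type $2D_4$ for each $j\in\C$. It remains to count the non-isotrivial ones.

{\it Existence.} Take an extremal $\chi$ of any of the $25$ types other than $2D_4$, and take $\tau$ with $j(\tau)\ne0,1728$. By Lemma 3.1(2), $V(\tau,\chi)$ has Picard number one and the given type. By Lemma 3.2 it is not isotrivial.

{\it Uniqueness.} Let $V$ be non-isotrivial, with $\chi$ and $S$ as in Lemma 3.3. Let $V'$ be a surface of Picard number one and of the same type, which has a smooth anticanonical curve $C'$ with $j(C')\notin S$. By Lemma 3.1, $V'\cong V(\tau',\chi')$ with $j(\tau')=j(C')$ and $\chi'$ of the same type as $\chi$. By Lemma 4.1, $\chi'$ is equivalent to $\chi$. The action of $W(\Phi_n)$ does not change the surface, by Lemma 3.1(3), and the action of $\SL$ is a change of basis in $H_1(C',\Z)$. Hence, for some $\tau$ with $j(\tau)=j(C')$,
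$$V'\cong V(\tau,\chi)\cong V.$$

This applies to every non-isotrivial $V'$ of the same type, since its smooth anticanonical curves have infinitely many $j$-invariants. So each type has at most one non-isotrivial surface. If $V$ had type $2D_4$, it would also apply to an isotrivial $V'$ with $j\notin S$, which is absurd.

Thus there is no non-isotrivial surface of type $2D_4$, and exactly one of each of the other $25$ types. Adding the isotrivial surfaces and the quadric cone gives Table 1.1. \hfill$\Box$

\section*{References}
{\small
\begin{description}
\item[{\rm[AN]}] V. Alexeev and V. V. Nikulin: {\em Classification of log del Pezzo surfaces of index $\le2$}, arXiv:math/0406536.

\item[{\rm[B]}] A. Beauville: {\em Les familles stables de courbes elliptiques sur $\PP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris {\bf294} (1982), 657--660.

\item[{\rm[BS]}] A. Borel and J. de Siebenthal: {\em Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. {\bf23} (1949), 200--221.

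\item[{\rm[Bou]}] N. Bourbaki: {\em Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\item[{\rm[D]}] M. Demazure: {\em Surfaces de del Pezzo}, in Lecture Notes in Math. {\bf777}, Springer, 1980.

\item[{\rm[Do]}] I. Dolgachev: {\em Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\item[{\rm[Fu]}] M. Furushima: {\em Singular del Pezzo surfaces and analytic compactifications of $3$-dimensional complex affine space $\C^3$}, Nagoya Math. J. {\bf104} (1986), 1--28.

\item[{\rm[HW]}] F. Hidaka and K. Watanabe: {\em Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. {\bf4} (1981), 319--330.

\item[{\rm[L]}] E. Looijenga: {\em Rational surfaces with an anti-canonical cycle}, Ann. of Math. {\bf114} (1981), 267--322.

\item[{\rm[LaT]}] A. Laface and D. Testa: {\em On minimal rational elliptic surfaces}, arXiv:1502.00275.

\item[{\rm[LoT]}] K. Loginov and A. Trepalin: {\em On the coregularity of del Pezzo surfaces with du Val singularities}, arXiv:2603.03041.

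\item[{\rm[Me]}] J.-Y. M\'erindol: {\em Les singularit\'es simples elliptiques, leurs d\'eformations, les surfaces de Del Pezzo et les transformations quadratiques}, Ann. Sci. \'Ecole Norm. Sup. {\bf15} (1982), 17--44.

\item[{\rm[MP]}] R. Miranda and U. Persson: {\em On extremal rational elliptic surfaces}, Math. Z. {\bf193} (1986), 537--558.

\item[{\rm[MZ]}] M. Miyanishi and D.-Q. Zhang: {\em Gorenstein log del Pezzo surfaces of rank one}, J. Algebra {\bf118} (1988), 63--84.

\item[{\rm[PP1]}] K. Palka and T. Pe{\l}ka: {\em On the structure of open del Pezzo surfaces}, arXiv:2412.07458.

\item[{\rm[PP2]}] K. Palka and T. Pe{\l}ka: {\em Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.

\item[{\rm[S]}] T. Shioda: {\em On elliptic modular surfaces}, J. Math. Soc. Japan {\bf24} (1972), 20--59.

\item[{\rm[U]}] T. Urabe: {\em On singularities on degenerate del Pezzo surfaces of degree $1$, $2$}, Proc. Sympos. Pure Math. {\bf40}, Part 2 (1983), 587--591.

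\item[{\rm[Ye]}] Q. Ye: {\em On Gorenstein log del Pezzo surfaces}, Japan. J. Math. {\bf28} (2002), 87--136; arXiv:math/0109223.
\end{description}}

\end{document}
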